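\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GD}{\mathbb{D}}
\newcommand{\GV}{\mathbb{V}}
\newcommand{\GA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ines}{\longrightarrow_S}
\newcommand{\starines}{\stackrel{*}{\longrightarrow}_S}
\newcommand{\intau}{\longrightarrow_\tau}

\title{An elementary proof of the integral characterization\\[2mm]
of convergence in the $S$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jakubowski characterized the convergent sequences of the $S$ topology on the Skorokhod space by means of Stieltjes integrals. His proof rests on the criterion of relative $S$-compactness. We give a short proof from the definitions, without that criterion or any selection theorem. It shows that a sequence tends to zero exactly when it consists, up to a uniformly small error, of boundedly many spikes of bounded height and vanishing width. It follows that the convergences \emph{a priori} and \emph{a posteriori} coincide. The maximality of $S$ with respect to linear topologies is obtained in a few more lines.
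\end{abstract}

\section{Introduction}

Jakubowski \cite{Jak97} introduced the $S$ topology in 1997, following work of Meyer and Zheng \cite{MeZh84} and Stricker \cite{Str85} on tightness of semimartingales. The construction has two stages. A convergence $\ines$ is defined through approximation by functions of finite variation. It generates a topology, whose convergence $\starines$ is described by passing twice to subsequences.

In \cite[Theorem 3.3]{Jak18} he found a direct description: $x_n\starines x_0$ means convergence of the terminal values $x_n(T)$ and of the integrals $\int x_n\,dA_n$, for all uniformly convergent sequences of continuous integrators with bounded variations.

The substantial half of this theorem leads from the integrals to $\starines$. The argument of \cite{Jak18}, the only one we know of, bounds the suprema and the numbers of up-crossings with two families of integrators. It then invokes the criterion of relative $S$-compactness, and finally identifies the limit points. The criterion, proved in \cite{Jak97}, carries much of the weight. One has to pass from up-crossings to oscillations and on to approximants of bounded variation, select weakly-$*$ convergent subsequences for all accuracies at once, and assemble a c\`adl\`ag limit. (A related selection theorem for regulated functions is due to Fra\v{n}kov\'a \cite{Fra91}.)

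Our observation is that nothing needs to be selected. Approximate $x_n-x_0$ by a step function and \emph{delete the low steps}. The remaining steps must be short, and so the approximants converge weakly-$*$ to zero along the whole sequence. A single sequence of integrators bounds both the number and the heights of the steps.

The other ingredients are known. The partition in Lemma \ref{partition} is classical and is used in \cite{Jak97,Jak18}. The integrator (\ref{test}) is a variant of the one in \cite[Lemma 3.4]{Jak18}, and for the easy half of the theorem we repeat Jakubowski's argument. A single shrinking spike is the standard example of $S$-convergence (see e.g.\ \cite{BJL12}); it turns out to be essentially the only one.

Section \ref{secdef} contains the definitions and Section \ref{secmain} the proof. In Section \ref{seclin} we deduce the maximality theorem of \cite{Jak18}. The terminology of sequential spaces is recalled in Section \ref{appendix}.

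\section{The convergences $\ines$ and $\starines$}\label{secdef}

We fix $T>0$ and keep the notation of \cite{Jak18}.
\begin{enumerate}
\item $\GD$ is the space of real c\`adl\`ag functions on $[0,T]$, and $\|\cdot\|_\infty$ is the supremum norm.
\item $\GV\subset\GD$ consists of the functions of finite variation. For $v\in\GV$, $dv$ is the signed measure on $[0,T]$ with $dv([0,t])=v(t)$, and $\|v\|(T)$ is its total variation norm.
\item $v_n\Rightarrow v_0$ means that $\int f\,dv_n\to\int f\,dv_0$ for all continuous $f$. Integrals with no indicated domain are taken over $[0,T]$.
\end{enumerate}

\begin{definition}[\cite{Jak97}]\label{defS}
The relation $x_n\ines x_0$ holds if to each $\eps>0$ there correspond $v_0,v_1,\ldots\in\GV$ with
\begin{equation}\label{approx}
\sup_{n\ge0}\|x_n-v_n\|_\infty\le\eps,\qquad v_n\Rightarrow v_0 .
\end{equation}
The relation $x_n\starines x_0$ holds if every subsequence has a further subsequence along which $x_n\ines x_0$.
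\end{definition}

We need only one fact about c\`adl\`ag functions.

\begin{lemma}\label{partition}
For $y\in\GD$ and $\eps>0$ there are points $0=t_0<t_1<\dots<t_N=T$ such that
\begin{align}
|y(t)-y(t_{k-1})|&\le\eps\quad\text{for } t\in[t_{k-1},t_k),\ 1\le k\le N,\label{flat}\\
|y(t_k)-y(t_{k-1})|&\ge\eps\quad\text{for } 1\le k<N.\label{jump}
\end{align}
\end{lemma}

\begin{proof}
Given $t_{k-1}<T$, let $t_k$ be the infimum of those $t>t_{k-1}$ for which $|y(t)-y(t_{k-1})|>\eps$, or $T$ if there are none. Then (\ref{flat}) holds, and right-continuity gives $t_k>t_{k-1}$ and (\ref{jump}). If $T$ were never reached, $y$ would have no left limit at $\sup_k t_k$.
\end{proof}

\begin{remark}\label{dense}
By (\ref{flat}), step functions are uniformly dense in $\GD$. Hence so is $\GV$, and every constant sequence $\ines$-converges to its value.
\end{remark}

\section{Characterization by integrals}\label{secmain}

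\begin{definition}[\cite{Jak18}]
$\GA$ is the set of continuous $A\in\GV$ with $A(0)=0$. For $A_0,A_1,\ldots\in\GA$, the notation $A_n\intau A_0$ stands for $\|A_n-A_0\|_\infty\to0$ together with $\sup_n\|A_n\|(T)<\infty$.
\end{definition}

\begin{definition}
We call $\{w_n\}$ a \emph{spike sequence} if, for some integer $M$ independent of $n$,
\begin{equation}\label{spikes}
w_n=\sum_{j=1}^M a_{n,j}\ind_{[r_{n,j},s_{n,j})},
\end{equation}
where $|a_{n,j}|\le M$, $0\le r_{n,j}\le s_{n,j}\le T$ and $\max_j(s_{n,j}-r_{n,j})\to0$.
\end{definition}

Jakubowski's theorem is the equivalence of (ii) and (iii) below.

\begin{theorem}\label{main}
For $x_0,x_1,\ldots\in\GD$ the following are equivalent.
\begin{description}
\item[(i)] $x_n\ines x_0$.
\item[(ii)] $x_n\starines x_0$.
\item[(iii)] $x_n(T)\to x_0(T)$, and $\int x_n\,dA_n\to\int x_0\,dA_0$ whenever $A_n\intau A_0$.
\item[(iv)] For each $\eps>0$ there is a spike sequence $\{w_n\}$ such that $\|x_n-x_0-w_n\|_\infty\le\eps$ for all large $n$.
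\end{description}
\end{theorem}

\begin{proof}
It is trivial that (i) implies (ii).

\medskip\noindent\emph{(ii) implies (iii).}
Convergence of numbers can be checked along sub-subsequences, so we may assume (i). Take $v_n$ as in (\ref{approx}). Then $v_n(T)\to v_0(T)$, and $\sup_n\|v_n\|(T)<\infty$ by the Banach--Steinhaus theorem. Since $A_n(T)-A_n\to A_0(T)-A_0$ uniformly, integration by parts gives
\[
\int v_n\,dA_n=\int\big(A_n(T)-A_n\big)\,dv_n\to\int\big(A_0(T)-A_0\big)\,dv_0=\int v_0\,dA_0 .
\]
Replacing $v_n$ by $x_n$ changes the terminal values by at most $\eps$ and the integrals by at most $\eps\sup_{n\ge0}\|A_n\|(T)$. Let $\eps\to0$.

\medskip\noindent\emph{(iii) implies (iv).}
Put $y_n=(x_n-x_0)\ind_{[0,T)}$. The previous implication, applied to a constant sequence, gives $\int x_0\,dA_n\to\int x_0\,dA_0$. As $dA_n$ has no atom at $T$, we obtain
\begin{equation}\label{null}
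\int y_n\,dA_n\to0\quad\text{whenever } A_n\intau A_0 .
\end{equation}
Fix $\eps>0$ and apply Lemma \ref{partition} to $y_n$, suppressing the dependence of $N$ and $t_k$ on $n$. We call $[t_{k-1},t_k)$ a \emph{step} of \emph{height} $y_n(t_{k-1})$. Set
\[
\Delta_k=y_n(t_k)-y_n(t_{k-1}),\qquad V_n=\sum_{k=1}^N|\Delta_k| .
\]
By (\ref{jump}) and $y_n(T)=0$,
\begin{equation}\label{control}
N\le 1+V_n/\eps,\qquad \max_k|y_n(t_k)|\le V_n .
\end{equation}

\emph{The sequence $\{V_n\}$ is bounded.}
For $h>0$ and $t\in[0,T]$ let $R_t\in\GA$ be the ramp $R_t(s)=\min\{1,(s-t)^+/h\}$. As $h\to0$ we have $\int y_n\,dR_t\to y_n(t)$: for $t<T$ by right-continuity, and for $t=T$ because both sides vanish. Hence, if $V_n>0$ and $h=h_n$ is small enough, the function
\begin{equation}\label{test}
A_n=\frac1{V_n}\sum_{k=1}^N\operatorname{sgn}(\Delta_k)\,\big(R_{t_k}-R_{t_{k-1}}\big)
\end{equation}
satisfies
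\[
\int y_n\,dA_n\ge\frac12,\qquad
\|A_n\|_\infty\le\frac1{V_n},\qquad
\|A_n\|(T)\le\frac{2N}{V_n}\le\frac2{V_n}+\frac2\eps .
\]
The middle bound follows by telescoping, since $1\ge R_{t_0}\ge\dots\ge R_{t_N}=0$. If $V_n\to\infty$ along a subsequence, use these $A_n$ on it and $A_n=0$ off it. Then $A_n\intau0$, and (\ref{null}) is violated.

\emph{High steps are short.}
Call a step \emph{high} if its height exceeds $2\eps$ in absolute value. By (\ref{flat}), either $y_n>\eps$ throughout such a step or $y_n<-\eps$ throughout it. Fix $m$ and cut $[0,T)$ into $m$ equal intervals $J$. Applying (\ref{null}) to the fixed integrators $\int_0^{\,\cdot}\ind_J(s)\,ds$, we see that for large $n$
\[
\Big|\int_J y_n(s)\,ds\Big|<\eps\,\frac Tm\quad\text{for all $m$ intervals } J .
\]
For such $n$ a high step contains no $J$, so its length is at most $2T/m$. Thus the greatest length of a high step tends to zero.

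Now let $w_n$ be the sum of $y_n(t_{k-1})\ind_{[t_{k-1},t_k)}$ over the high steps. By (\ref{control}) and the two facts just proved, $\{w_n\}$ is a spike sequence (add zero terms if necessary). By (\ref{flat}), $|y_n-w_n|$ is at most $\eps$ on the high steps and at most $3\eps$ on the others. Therefore $\|x_n-x_0-w_n\|_\infty\le3\eps$ as soon as $|x_n(T)-x_0(T)|\le3\eps$.

\medskip\noindent\emph{(iv) implies (i).}
For a spike sequence and a continuous $f$, uniform continuity gives
\[
\int f\,dw_n=\sum_{j=1}^M a_{n,j}\big(f(r_{n,j})-f(s_{n,j})\big)\to0 .
\]
Using Remark \ref{dense}, choose $v_0\in\GV$ within $\eps$ of $x_0$. Put $v_n=v_0+w_n$ for large $n$, and for the finitely many other $n$ take any $v_n\in\GV$ within $\eps$ of $x_n$. Then (\ref{approx}) holds with $2\eps$.
\end{proof}

\begin{remark}
The equivalence of (i) and (ii) says that $\ines$ is an $\cL^*$-convergence, so the star can be dropped. This corrects \cite[Remark 2.5]{Jak18}, where the opposite is stated without proof.
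\end{remark}

\section{Linear topologies below $S$}\label{seclin}

Write $e_t=\ind_{[t,T]}$ for $t\in[0,T]$.

\begin{theorem}\label{linear}
Let $\sigma$ be a linear topology on $\GD$ which is coarser than the uniform topology and makes the map $t\mapsto e_t$ continuous. Then $\sigma\subset S$.
\end{theorem}

\begin{proof}
The map $(a,r,s)\mapsto a(e_r-e_s)$ is $\sigma$-continuous on the compact set $[-M,M]\times[0,T]^2$ and vanishes for $r=s$. So each summand in (\ref{spikes}), and hence every spike sequence, tends to $0$ in $\sigma$.

Let $x_n\ines x_0$ and let $U$ be a $\sigma$-neighborhood of $0$. Choose a neighborhood $W$ of $0$ with $W+W\subset U$. It contains a ball $\{x:\|x\|_\infty\le\eps\}$. With $w_n$ from Theorem \ref{main}\,(iv), for large $n$
\[
x_n-x_0=(x_n-x_0-w_n)+w_n\in W+W\subset U .
\]
Thus $x_n\to x_0$ in $\sigma$, and consequently all $\sigma$-closed sets are $S$-closed.
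\end{proof}

\begin{definition}[\cite{Jak18}]
Fix $c>0$. Extend $x\in\GD$ to $\widetilde x\in\GD([-c,T+c])$ by the value $0$ before time $0$ and the value $x(T)$ after time $T$. The topology $mJ_1$ is induced from Skorokhod's $J_1$ by the map $x\mapsto\widetilde x$.
\end{definition}

\begin{corollary}[{\cite[Theorem 4.7]{Jak18}}]
If $\sigma$ is a linear topology on $\GD$ and $\sigma\subset mJ_1$, then $\sigma\subset S$.
\end{corollary}

\begin{proof}
Uniform convergence implies $mJ_1$-convergence. Moreover, $\widetilde e_r$ and $\widetilde e_s$ jump in the interior of $[-c,T+c]$, so they differ by a piecewise linear time change which moves points by at most $|r-s|$. Hence $t\mapsto e_t$ is $mJ_1$-continuous, and Theorem \ref{linear} applies.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{Jak18} the continuity of $t\mapsto e_t$ is replaced by relative $\sigma$-compactness of the sets $K_M=\{ae_t:|a|\le M,\ t\in[0,T]\}$. That hypothesis is too weak. Let $\Phi$ be the linear bijection of $\GD$ which adds to $x$ the constant $x(T/2)-x(T/2-)$. Put $q(x)=|x(T)|+\int|x(t)|\,dt$ and let $\sigma$ be given by the norm $q(\Phi x)\le3(T+1)\|x\|_\infty$. The set $\Phi(K_M)$ lies in the $q$-compact set $\{ae_t+b:|a|,|b|\le M,\ t\in[0,T]\}$, so $K_M$ is relatively $\sigma$-compact. Yet $x_n=\ind_{[T/2,\,T/2+T/(2n))}$ satisfies $x_n\ines0$ and $q(\Phi x_n)\ge1$.
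\end{remark}

\section{Appendix: From $\ines$ to the $S$ topology}\label{appendix}

This section only explains the topological meaning of Definition \ref{defS}. It is not used in the proof of Theorem \ref{main}.

An \emph{$\cL$-convergence} is a convergence of sequences in which limits are unique, constant sequences converge to their value, and subsequences inherit limits. It generates a topology, whose closed sets are those containing the limits of all their convergent sequences. By the theorem of Kantorovich, Vulih, Pinsker and Kisy\'nski (see \cite[Section 6]{Jak18}), a sequence tends to $x_0$ in this topology exactly when each of its subsequences has a further subsequence tending to $x_0$ in the original sense. The original convergence is called \emph{a priori} and the topological one \emph{a posteriori}. When they agree, one speaks of an \emph{$\cL^*$-convergence}.

The relation $\ines$ is an $\cL$-convergence; its limits are unique because (iii) determines $x_0(T)$ and the integrals of $x_0$ over all intervals. The topology it generates is $S$, and so $\starines$ is the convergence of sequences in $(\GD,S)$.

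\end{document}
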